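\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title{Biserial algebras and generic bricks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mousavand and Paquette showed that every minimal brick-infinite biserial algebra is hereditary of type $\widetilde{A}_m$ or a generalized barbell algebra, and has exactly one generic brick. They deduced that a biserial algebra of rank $n$ is brick-infinite if and only if it has a generic brick, if and only if it has infinitely many bricks of some dimension $d\leq 2n$. We give a short proof of these results. It rests on one elementary observation: over a minimal brick-infinite algebra, the left ideal generated by a path is never dual to the right ideal generated by a path. We use neither $\tau$-tilting theory nor the classification of minimal representation-infinite algebras.
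\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$. An algebra means a basic finite dimensional $k$-algebra, written $kQ/I$ with $I$ admissible. Modules are left modules unless we say otherwise, and they are counted up to isomorphism.

\subsection{Motivations and background}
A module is a \emph{brick} if its endomorphism ring is a division ring. An algebra is \emph{brick-infinite} if it has infinitely many finite dimensional bricks; by \cite{DIJ}, this is the same as being $\tau$-tilting infinite. It is \emph{minimal brick-infinite} if, in addition, none of its proper quotients is brick-infinite. A \emph{generic brick} is an infinite dimensional brick whose \emph{endolength}, that is, its dimension over its endomorphism ring, is finite.

Mousavand and Paquette \cite{MP2} conjectured that every brick-infinite algebra has a generic brick, as well as infinitely many bricks of one dimension. They proved this for biserial algebras. Earlier, Plamondon \cite{Pl} and Mousavand \cite{Mo1} had determined the brick-infinite gentle algebras, and Schroll, Treffinger and Valdivieso \cite{STV} had shown that a special biserial algebra is brick-infinite exactly when one of its band modules is a brick. Bautista, P\'erez and Salmer\'on \cite{BPS} have since shown that the two conclusions of the conjecture are equivalent for tame algebras.

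\subsection{Problem and results}
Our purpose is to give a simpler proof of the two main theorems of \cite{MP2}. Generalized barbell algebras are defined in Subsection \ref{sub:min}.

\begin{theorem}\label{thm:A}
A biserial algebra is minimal brick-infinite if and only if it is hereditary of type $\widetilde{A}_m$ or a generalized barbell algebra. Each of these algebras is gentle and has exactly one generic brick.
\end{theorem}

\begin{theorem}\label{thm:B}
The following conditions on a biserial algebra $\Lambda=kQ/I$ are equivalent:
\begin{enumerate}
\item $\Lambda$ is brick-infinite;
\item $\Lambda$ has pairwise non-isomorphic bricks $X_\lambda$, $\lambda\in k^*$, of the same dimension $d$, where $2\leq d\leq 2|Q_0|$;
\item $\Lambda$ has a generic brick of endolength at most $2|Q_0|$.
\end{enumerate}
\end{theorem}

The proof in \cite{MP2}, which is the only one we know, treats algebras that are not special biserial by locating a barbell inside a defining relation, through a case analysis. It also draws on the $\tau$-tilting theory of \cite{MP1}, and on \cite{Mo1,Mo2}, which build on Ringel's classification \cite{Ri} of the minimal representation-infinite special biserial algebras.

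We show instead that a minimal brick-infinite biserial algebra $A$ is gentle, before looking at the shape of its quiver. The tool is Lemma \ref{lem:key}: if a module with simple top and simple socle embeds in $A$ and is a quotient of the dual of $A$, then every other brick is killed by one of two fixed nonzero elements, against minimality. This excludes long zero relations and commutativity relations. It also shows that any relation which is not of special biserial type yields infinitely many bricks over a proper quotient. Once $A$ is gentle, following a single long string reveals the cycle or the barbell. The only results quoted for the classification are the presentation of biserial algebras in \cite{VC} and the list of indecomposable modules in \cite{BR}. The statements on generic bricks use two more general theorems, from \cite{CB1} and \cite{Se}.

Several ingredients are not new. Lemma \ref{lem:key} extends the absence of nodes and of projective-injective modules proved in \cite{MP1}, and its argument occurs for simple modules in \cite[Section 3]{MP2}. Lemma \ref{lem:VF} is due to Vila-Freyer; see \cite{Ku}. Proposition \ref{prop:graph}, the band in Lemma \ref{lem:band} and the minimality of generalized barbell algebras come from \cite{Pl,Mo1}, and the uniqueness of that band comes from \cite{Mo1}. We prove all of these statements below. Our proof of Proposition \ref{prop:graph} follows the familiar description of the circuits of a signed graph \cite{Za}.

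\section{Preliminaries}

\subsection{Notations and conventions}
For $A=kQ/I$ we put $J=\rad A$, and $D=\Hom_k(-,k)$. Paths and walks are composed from right to left, and $\ell(p)$ is the length of $p$. If $z=z''z'$, where either factor may be trivial, then $z'$ is an \emph{initial} and $z''$ a \emph{terminal} subpath of $z$. We also say that $z$ \emph{begins with} $z'$ and \emph{ends with} $z''$. A path is called nonzero if it is nonzero in $A$.

\subsection{Biserial algebras}
An algebra is \emph{biserial} if the radical of each indecomposable projective left or right module is a sum of two uniserial modules whose intersection is simple or zero.

Every arrow has two \emph{ends}, its tail and its head. A \emph{bisection} of $Q$ divides the ends at each vertex into two possibly empty \emph{sides}, each containing at most one head and at most one tail. A path is \emph{good} if, at each intermediate vertex, it arrives on one side and leaves on the other. Otherwise it is \emph{bad}. (In the notation of \cite{VC}, the tail of $\alpha$ is on side $\sigma(\alpha)$ and its head is on side $-\tau(\alpha)$.) If two different arrows start where $\alpha$ ends, then exactly one of them forms a good path with $\alpha$, and dually. So a good path can be extended to a good path of given length in at most one way in each direction, provided it is nontrivial.

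\begin{theorem}[{\cite[Theorem and Corollary 3]{VC}; see also \cite[Section 2]{Ku}}]\label{thm:VC}
Every biserial algebra has a presentation $kQ/I$, with a bisection of $Q$, in which each nonzero bad path $\beta\alpha$ of length two satisfies a relation
\begin{equation}\label{eq:rel}
\beta\alpha=\omega\,p\alpha .
\end{equation}
Here $\omega\in k^*$, the path $p\alpha$ is good, and $p$ is a nontrivial path parallel to $\beta$ whose last arrow is not $\beta$. Moreover, quotients of biserial algebras are biserial.
\end{theorem}

The last assertion holds because \cite{VC} characterizes biserial algebras by the existence of a ``bisected presentation'', which passes to quotients.

Suppose that $I$ is generated by the bad paths of length two. Then $A=kQ/I$ is gentle. Its \emph{strings} are the walks which, at each intermediate vertex, arrive on one side and leave on the other. A \emph{band} is a nontrivial closed string whose square is a string and which is not a proper power, taken up to rotation and inversion.

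We write $M(v)$ for the string module of a string $v$. For a band $w$ and any $k[T^{\pm1}]$-module $V$, the module $M(w,V)$ has a copy of $V$ at each of the $\ell(w)$ positions of the cyclic word $w$. Each letter acts between two adjacent copies, in the direction of its arrow. One chosen letter acts as $T$ and the others as the identity. Changing the chosen letter at most replaces $T$ by $T^{-1}$.

\begin{theorem}[\cite{BR}]\label{thm:BR}
Let $A$ be as above and let $K$ be a field containing $k$. Every finite dimensional indecomposable $K\otimes_kA$-module has the form $K\otimes_kM(v)$ for a string $v$, or $M(w,V)$ for a band $w$ and a $K[T^{\pm1}]$-module $V$. In particular, if $A$ is representation-infinite, it has arbitrarily long strings.
\end{theorem}

The next two results are used only in Section \ref{sec:generic}. The first applies to all biserial algebras, since these are tame \cite{CB2}.

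\begin{theorem}[\cite{CB1}]\label{thm:CB}
The endomorphism ring of a generic brick over a tame algebra is a field of rational functions in one variable over $k$.
\end{theorem}

\begin{theorem}[\cite{Se}]\label{thm:Se}
An algebra with an infinite dimensional brick is brick-infinite.
\end{theorem}

\subsection{Minimal brick-infinite algebras}\label{sub:min}
A brick over a quotient of $A$ is a brick over $A$. Any brick-infinite quotient of least dimension is minimal brick-infinite, and a minimal brick-infinite algebra is connected.

A \emph{cycle algebra} is the path algebra of an acyclic quiver of type $\widetilde{A}_m$ with $m\geq1$. A \emph{generalized barbell algebra} is a finite dimensional algebra $kQ/\langle\beta\alpha,\delta\gamma\rangle$, where $Q$ has the following shape.
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (x) at (0,0) {$x$};
\node (y) at (3,0) {$y$};
\draw[dashed] (x) -- node[above] {$\bb$} (y);
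\draw[->] (-1,0.6) -- node[above] {$\alpha$} (x);
\draw[->] (x) -- node[below] {$\beta$} (-1,-0.6);
\draw[dashed] (-1,0.6) arc (90:270:0.6);
\node at (-1,0) {$C_L$};
\draw[->] (y) -- node[above] {$\delta$} (4,0.6);
\draw[->] (4,-0.6) -- node[below] {$\gamma$} (y);
\draw[dashed] (4,0.6) arc (90:-90:0.6);
\node at (4,0) {$C_R$};
\end{tikzpicture}
\end{center}
The cycles $C_L=\alpha\cdots\beta$ and $C_R=\gamma\cdots\delta$ may be loops, and the \emph{bar} $\bb$, a walk from $x$ to $y$, may be trivial. The dashed parts have any orientation, and no vertices coincide apart from those just indicated.

Both kinds of algebra are defined by the bad paths of a bisection, so they are gentle. In a barbell, the two ends of $C_L$ form one side of $x$ and the two ends of $C_R$ form one side of $y$. At every other vertex, and at every vertex of a cycle algebra, the two ends lie on opposite sides.

\begin{lemma}\label{lem:band}
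Let $B$ be a cycle algebra or a generalized barbell algebra with $n$ vertices. Let $w$ be the cycle or the band $\bb^{-1}C_R\bb C_L$, respectively, and put $d=\ell(w)$. Then $2\leq d\leq2n$, and the functor $M(w,-)$ is fully faithful. In particular, the modules $X_\lambda=M(w,k[T^{\pm1}]/(T-\lambda))$, $\lambda\in k^*$, are pairwise non-isomorphic bricks of dimension $d$.
\end{lemma}

\begin{proof}
The band visits each vertex of the bar twice and every other vertex once, which gives the bounds. Consider a homomorphism $f\colon M(w,V)\to M(w,W)$.

In the barbell case, put $T$ on a letter outside the bar. Each vertex of the bar carries $V'\oplus V''$, the copies of $V$ belonging to $\bb$ and to $\bb^{-1}$. The arrows of the bar act as identities, so $f$ is the same linear map at all these vertices. This map respects both summands, because $V'$ is the image of $\alpha$ and $V''$ is the image of $\gamma$.

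So in both cases $f$ sends each copy of $V$ to the corresponding copy of $W$. The $d-1$ letters acting as the identity force these $d$ components to be equal, and the remaining letter forces them to commute with $T$.
\end{proof}

\section{Minimal brick-infinite biserial algebras}\label{sec:class}

Throughout this section, $A=kQ/I$ is minimal brick-infinite. The first two lemmas do not need $A$ to be biserial.

\begin{lemma}\label{lem:key}
If $r$ and $q$ are nonzero paths, possibly trivial, then $Ar\not\cong D(qA)$.
\end{lemma}

\begin{proof}
Suppose that $Ar\cong D(qA)$. Both $Ar$ and $qA$ have a simple top, so by duality both have a simple socle. Let $g$ and $h$ span these socles, and let $M$ be a finite dimensional brick with $gM\neq0$ and $hM\neq0$. Choose $m\in M$ with $gm\neq0$ and $\varphi\in DM$ with $\varphi h\neq0$. The maps
\[
Ar\to M,\quad a\mapsto am,\qquad\text{and}\qquad qA\to DM,\quad a\mapsto\varphi a,
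\]
are nonzero on the socles, hence injective. Dualizing the second one, we get a nonzero endomorphism $M\twoheadrightarrow D(qA)\cong Ar\hookrightarrow M$. It is invertible, so $M\cong Ar$. Thus all finite dimensional bricks, with at most one exception, are modules over $A/\langle g\rangle$ or $A/\langle h\rangle$. One of these proper quotients is brick-infinite, a contradiction.
\end{proof}

\begin{lemma}\label{lem:overlap}
There are no paths $zr$ and $qz$ with both of the following properties:
\begin{enumerate}
\item the nonzero paths beginning with $r$ are exactly the paths $z'r$, where $z'$ is an initial subpath of $z$;
\item the nonzero paths ending with $q$ are exactly the paths $qz''$, where $z''$ is a terminal subpath of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are, and write $z=\gamma_m\cdots\gamma_1$ with $m\geq0$. For $0\leq i\leq m$, put $r_i=\gamma_i\cdots\gamma_1r$ and $q_i=q\gamma_m\cdots\gamma_{i+1}$. The $r_i$ span $Ar$. They are linearly independent, because $\gamma_m\cdots\gamma_{i+1}$ sends $r_i$ to $r_m\neq0$ and kills $r_j$ for $j>i$. In the same way, the $q_i$ form a basis of $qA$. The only nonzero products with arrows are $\gamma_ir_{i-1}=r_i$ and $q_i\gamma_i=q_{i-1}$. Hence sending $(r_i)$ to the basis dual to $(q_i)$ gives $Ar\cong D(qA)$, contrary to Lemma \ref{lem:key}.
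\end{proof}

From now on $A$ is also biserial and is presented as in Theorem \ref{thm:VC}, with one relation \eqref{eq:rel} fixed for each nonzero bad path of length two. If $Q$ had two loops at a vertex, then $A$, being connected, would be local and would have only one brick. If $Q$ has two parallel arrows that are not loops, then $A$ maps onto the Kronecker algebra, and so equals this cycle algebra by Lemma \ref{lem:band} and minimality. We may therefore assume that $Q$ has no parallel arrows. Then $\ell(p)\geq2$ in every relation \eqref{eq:rel}.

\begin{lemma}[Vila-Freyer]\label{lem:VF}
If $\beta\alpha$ is a bad path of length two, then $J\beta\alpha=0$. Hence in a nonzero path only the last two arrows can form a bad path, and every nonzero bad path is a scalar multiple of a longer good path with the same first arrow.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, every bad path $\delta\gamma$ of length two lies in $J^2\gamma$. We may assume that $\beta\alpha=\omega p\alpha$ as in \eqref{eq:rel}. Let $\gamma\neq\beta$ be the last arrow of $p$, and let $\delta$ be an arrow starting where $\beta$ ends. One of $\delta\beta$ and $\delta\gamma$ is bad, and in either case $\delta\beta\alpha=\omega\delta p\alpha$ lies in $J^2\beta\alpha=J^2p\alpha$. Thus $J\beta\alpha=J^2\beta\alpha$, which forces $J\beta\alpha=0$. For the last claim, apply \eqref{eq:rel} to the last two arrows.
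\end{proof}

\begin{proposition}\label{prop:special}
Every bad path is zero in $A$.
\end{proposition}

\begin{proof}
Suppose not. Among the relations \eqref{eq:rel}, choose $\beta\alpha=\omega p\alpha\neq0$ with $t=\ell(p)$ minimal. Write $\beta\colon u\to v$ and $p=\gamma_t\cdots\gamma_1$. Let $\pi$ be the longest nonzero good path ending with $p\alpha$. By Lemma \ref{lem:VF}, we have $Jp\alpha=0$, and so $J\pi=0$.

\smallskip
\emph{Step 1. No path $z$ with $0\leq\ell(z)<t$ is both initial and terminal in $\pi$.}

Suppose that $\pi=zr=qz$. Then $r$ and $q$ have length at least two. A nonzero path ending with $q$ is good by Lemma \ref{lem:VF}, so it is a terminal subpath of $\pi$. A nonzero good path beginning with $r$ is an initial subpath of $\pi$, since $J\pi=0$. Finally, applying \eqref{eq:rel} would turn a nonzero bad path beginning with $r$ into a nonzero good path beginning with $r$, of length at least $t+\ell(r)>\ell(\pi)$. So there is no such bad path. This contradicts Lemma \ref{lem:overlap}.

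\smallskip
\emph{Step 2. The arrow $\alpha$ does not occur in $p$, and $u\neq v$.}

If $\alpha=\gamma_i$ for some $i$, put $c=\gamma_{i-1}\cdots\gamma_1\alpha$. Suppose instead that $\alpha$ does not occur in $p$ but $u=v$. Then $\alpha$, $\beta$ and $\gamma_t$ all end at $u$, and $\gamma_t\neq\alpha,\beta$. Hence $\alpha=\beta$, the path $\alpha\alpha$ is bad, and $\alpha\gamma_t$ is good. In this second case, put $c=p\alpha$.

In both cases $c$ is an oriented cycle contained in $\pi$, and $c^2$ is good. As good paths extend uniquely, $\pi$ is a subpath of a power of $c$. Let $z$ be the initial subpath of $\pi$ whose length is the remainder of $\ell(\pi)$ modulo $\ell(c)$. Then $z$ is also terminal. In the first case $\ell(z)<\ell(c)\leq t$. In the second case either $\ell(z)<t$ or $z=p$. If $z=p$, then $\pi$ starts and ends at $u$, and we replace $z$ by $e_u$. Each case contradicts Step 1.

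\smallskip
\emph{Step 3. The algebra $A/J^{t+1}$ is brick-infinite.}

For $\lambda\in k$, put
\[
N_\lambda=Ae_u\big/\big(A(\beta-\lambda p)+J^{t+1}e_u\big),
\]
and let $n_i$ be the class of $\gamma_i\cdots\gamma_1e_u$ for $0\leq i\leq t$. The arrows starting at $u$ are $\beta$ and $\gamma_1$, so the $n_i$ span $N_\lambda$ by Lemma \ref{lem:VF}.

We claim that $n_t\neq0$. Otherwise, since $p\in J^2$ and $\beta\notin J^2$, we would have $p\in J(\beta-\lambda p)+J^{t+1}$. Multiplying by $\alpha$ would give
\[
p\alpha\in J\beta\alpha+Jp\alpha+J^{t+1}\alpha .
\]
The right side is zero, because $J^{t+1}\alpha$ is spanned by good paths beginning with $\alpha$ and longer than $p\alpha$, and these lie in $Jp\alpha=0$. This proves the claim. As $\gamma_t\cdots\gamma_{i+1}$ sends $n_i$ to $n_t$ and kills $n_j$ for $j>i$, the $n_i$ form a basis.

Let $S$ be the set of $i\geq1$ such that $\gamma_i$ ends at $u$. For $i\in S$, Step 2 shows that $i<t$ and $\gamma_i\neq\alpha$. Hence $\beta\gamma_i$ is good, so $\gamma_{i+1}=\beta$, and therefore $i+1<t$. A homomorphism $N_\lambda\to N_\mu$ sends $n_0$ to an element $n=c_0n_0+\sum_{i\in S}c_in_i$ of $e_uN_\mu$ with $\beta n=\lambda pn$. This equation reads
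\[
c_0\mu\,n_t+\sum_{i\in S}c_in_{i+1}=c_0\lambda\,n_t .
\]
So $c_i=0$ for all $i\in S$, and $c_0(\lambda-\mu)=0$. Thus the $N_\lambda$ are pairwise non-isomorphic bricks over $A/J^{t+1}$.

\smallskip
Since $0\neq p\alpha\in J^{t+1}$, Step 3 contradicts the minimality of $A$.
\end{proof}

\begin{proposition}\label{prop:gentle}
The ideal $I$ is generated by the bad paths of length two. In particular, $A$ is gentle.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:special}, it remains to show that the good paths are linearly independent. First, they are all nonzero. Otherwise, write a shortest good path in $I$ as $qzr$, where $q$ and $r$ are arrows. Then $zr$ and $qz$ have the properties excluded by Lemma \ref{lem:overlap}.

It follows that for each arrow $\alpha$, the good paths beginning with $\alpha$ form a basis of $A\alpha$. This module is uniserial, and the longest of these paths spans its socle. So a linear relation between good paths gives two arrows $\alpha\neq\alpha'$, starting at a common vertex $u$, with $A\alpha\cap A\alpha'\neq0$. The longest good paths $p$ and $p'$ beginning with $\alpha$ and $\alpha'$ are then proportional, and they end at a common vertex $v$.

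The last arrows of $p$ and $p'$ differ. Otherwise we would have, say, $p=p'c$ with $c$ nontrivial, and $p\in pJ$ would force $p=0$. Hence $v$ is a sink, since an arrow starting at $v$ would extend $p$ or $p'$ to a longer good path. Also $u$ is a source: for an arrow $\gamma$ ending at $u$, exactly one of the proportional elements $p\gamma$ and $p'\gamma$ would be nonzero.

Thus $Ae_u$ is spanned by the initial subpaths of $p$ and $p'$, the space $e_vA$ is spanned by their terminal subpaths, and $e_vAe_u=kp$. Omit $p'$ itself from both lists. Each path in either list then has a nonzero product with exactly one path in the other list, namely its complement in $p$ or $p'$. So multiplication $e_vA\times Ae_u\to kp$ is a perfect pairing. This gives $Ae_u\cong D(e_vA)$, contrary to Lemma \ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:graph}
The algebra $A$ is a cycle algebra or a generalized barbell algebra.
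\end{proposition}

\begin{proof}
By Proposition \ref{prop:gentle}, any subquiver of $Q$, bound by its bad paths, defines a quotient of $A$. By Lemma \ref{lem:band} and minimality, it suffices to find one that defines a cycle algebra or a generalized barbell algebra.

A \emph{circuit} at $x$ is a nontrivial string from $x$ to $x$ with no other repetition of vertices. Strings do not backtrack, so a circuit traces a cycle in the underlying graph. Call it \emph{smooth} if its two ends lie on opposite sides of $x$. A smooth circuit defines a cycle algebra, so we assume that there is none. Then the two ends of any circuit are a head and a tail on the same side, and they give a bad path.

By Theorem \ref{thm:BR}, there is a string of length $2|Q_0|$. Follow it until a vertex $x$ is repeated for the first time. This closes a circuit $C$ at $x$. Continue until the string first reaches a vertex $y$ that lies on $C$ or has been visited since $C$ was closed. Let $v$ be this part of the string, from $x$ to $y$. It leaves $x$ on the side opposite to both ends of $C$.

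Suppose that $y$ lies on $C$ and $y\neq x$. The two arcs of $C$ from $y$ to $x$ leave $y$ on opposite sides, so one of them continues $v$ as a string. This produces a smooth circuit at $x$, which we have excluded.

Therefore $v=C'\bb$, where $C'$ is a circuit at $y$, and $\bb$ is a possibly trivial string from $x$ to $y$ without repeated vertices. By the choice of $y$, the subquiver formed by $C$, $\bb$ and $C'$ has the shape of a barbell. Its only bad paths of length two are those formed by the ends of $C$ and by the ends of $C'$. So it defines a generalized barbell algebra.
\end{proof}

\section{Generic bricks and some applications}\label{sec:generic}

\begin{proposition}\label{prop:generic}
Let $B$, $w$, $d$ and $X_\lambda$ be as in Lemma \ref{lem:band}, and let $G=M(w,k(T))$.
\begin{enumerate}
\item The bricks of the form $M(v,V)$, with $v$ a band, are $G$ and the $X_\lambda$.
\item $G$ is the only generic brick of $B$, and its endolength is $d$.
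\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M(v,V)$ be a brick. We first show that $v=w$. A cycle algebra has only one band, so let $B$ be a generalized barbell algebra, and put $T$ on a letter outside the bar. Read cyclically, $v$ alternates between crossings of the bar and turns around $C_L$ or $C_R$, in either direction. Each crossing lies between an end of $C_L$ and an end of $C_R$, and each turn supplies one head and one tail. Hence there are as many crossings between two heads as between two tails.

The copies of $V$ along a crossing between two heads form a proper submodule isomorphic to $M(\bb)\otimes_kV$. Those along a crossing between two tails form a quotient isomorphic to the same module. A brick cannot have both, so every crossing lies between a head and a tail. Thus an arrival by $\alpha$ is followed by $\bb$ and a departure by $\delta$, and an arrival by $\gamma$ is followed by $\bb^{-1}$ and a departure by $\beta$. Up to rotation and inversion, $v$ is a power of $w$, so $v=w$.

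By Lemma \ref{lem:band}, the module $M(w,V)$ is a brick if and only if $V$ is a brick over $k[T^{\pm1}]$. On such a brick each element of $k[T^{\pm1}]$ acts as zero or invertibly. So $V$ is a vector space over the residue field of a prime ideal, and its dimension is one. Hence the bricks $V$ are exactly $k[T^{\pm1}]/(T-\lambda)$, for $\lambda\in k^*$, and $k(T)$.

(2) Lemma \ref{lem:band} gives $\End_B(G)=k(T)$, so $G$ is a generic brick of endolength $d$. Let $G'$ be any generic brick. By Theorem \ref{thm:CB}, the ring $K=\End_B(G')$ is a field properly containing $k$. Then $G'$ is a finite dimensional indecomposable $K\otimes_kB$-module. It is not of the form $K\otimes_kM(v)$, since such a module decomposes over $B$. By Theorem \ref{thm:BR}, it has the form $M(v,V)$, and (1) gives $G'\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Section \ref{sec:class}, a minimal brick-infinite biserial algebra is a cycle algebra or a generalized barbell algebra. Such an algebra $B$ is gentle, and it has exactly one generic brick by Proposition \ref{prop:generic}.

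Conversely, any such $B$ is brick-infinite by Lemma \ref{lem:band}. Let $B'$ be a minimal brick-infinite quotient of $B$. Then $B'$ is again a cycle algebra or a generalized barbell algebra, and its quiver $Q'$ is a subquiver of the quiver $Q$ of $B$. If $B$ is a cycle algebra, this forces $Q'=Q$ and $B'=B$.

If $B$ is a barbell, then $Q$ has no parallel arrows, so the arrows of $B'$ are unique up to scalars modulo $\rad^2B'$. Hence each of $\beta\alpha$ and $\delta\gamma$ that lies in $Q'$ belongs to $\rad^3B'$, and so is a defining relation of $B'$. As $Q'$ contains $C_L$ or $C_R$, the algebra $B'$ is not a cycle algebra. Therefore $Q'=Q$, the relations agree, and $B'=B$ by dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Lambda$ is brick-infinite, it has a minimal brick-infinite quotient $B$, which is biserial and has at most $|Q_0|$ vertices. By Theorem \ref{thm:A}, Lemma \ref{lem:band} and Proposition \ref{prop:generic}, the $B$-modules $X_\lambda$ and $G$ give (2) and (3). Clearly (2) implies (1), and (3) implies (1) by Theorem \ref{thm:Se}.
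\end{proof}

\begin{remark}
We also recover the description in \cite{MP2} of the bricks of finite endolength over a minimal brick-infinite biserial algebra. By Theorem \ref{thm:BR} and Proposition \ref{prop:generic}, they are $G$, the $X_\lambda$, and a countable set of string modules. This last set is infinite, because a brick-infinite algebra has finite dimensional bricks of unbounded dimension \cite{ST}.
\end{remark}

\end{document}
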